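\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\bT{\mathbb{T}}
\def\bZ{\mathbb{Z}}
\def\cB{\mathcal{B}}
\def\cI{\mathcal{I}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\sL{\mathscr{L}}
\def\fL{\mathbf{L}}
\def\sN{\mathsf{N}}
\def\sk{\mathsf{k}}
\def\sy{\mathsf{s}}
\def\dy{\,\frac{dy}{|y|^{d+\alpha}}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

\title[Non-local equations with quasiperiodic coefficients]{Uniform $L_p$-estimates and invariant densities for non-local equations with quasiperiodic coefficients}
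\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study non-divergence form operators of order $\alpha\in(0,2)$ with kernels $A(Mx,y)|y|^{-d-\alpha}$. The coefficient $A$ is bounded between two positive constants, H\"older continuous on a torus in its first variable, and only measurable in $y$. We prove weighted $L_p$-estimates for the elliptic and parabolic equations, for all $p\in(1,\infty)$, with constants independent of the frequency matrix $M$, the spectral parameter, and the time interval. This extends the Calder\'on--Zygmund estimates of Avellaneda and Lin to non-local operators, and it requires neither separation of scales nor a Diophantine condition. For non-resonant $M$ we also prove homogenization and uniqueness of the invariant measure. Its density is H\"older continuous and bounded away from zero, uniformly in $M$.
\end{abstract}

\maketitle

\section{Introduction}

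This paper concerns the equations
\[
\lambda u-\cL u=f\quad\text{in}\quad\bR^d,\qquad\quad u_t-\cL u=f\quad\text{in}\quad(0,T)\times\bR^d,
\]
where $\cL$ is the non-local operator of order $\alpha\in(0,2)$ given by
\begin{equation}\label{op}
\cL u(x)=\int_{\bR^d}\nabla_y^\alpha u(x)\,a(x,y)\dy,
\end{equation}
\[
\nabla^\alpha_yu(x)=u(x+y)-u(x)-(1_{\alpha>1}+1_{\alpha=1}1_{|y|<1})\,y\cdot Du(x).
\]
The coefficient is quasiperiodic in $x$, that is,
\begin{equation}\label{qp}
a(x,y)=A(Mx,y),
\end{equation}
where $A(\cdot,y)$ is a function on $\bT^m=\bR^m/\bZ^m$ and $M$ is a real $m\times d$ matrix. Periodic coefficients $A(x/\varepsilon,y)$ and multiscale coefficients $A(x/\varepsilon_1,\dots,x/\varepsilon_n,y)$ are special cases.

Our main result is the estimate
\begin{equation}\label{goal}
\|(-\Delta)^{\alpha/2}u\|_{L_{p,w}}+|\lambda|\|u\|_{L_{p,w}}\le N\|\lambda u-\cL u\|_{L_{p,w}},\qquad\Re\lambda\ge0,
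\end{equation}
for all $p\in(1,\infty)$ and all Muckenhoupt weights $w\in A_p$, with $N$ independent of $M$ and $\lambda$. See Theorem \ref{thm1}. The coefficient $A$ is H\"older continuous on the torus, and no regularity or symmetry in $y$ is needed. As far as we know, \eqref{goal} is new already for periodic coefficients and $w=1$.

The $L_p$-theory of \eqref{op} is well developed at small scales. Dong and Kim \cite{DK} treated measurable $a=a(y)$. Coefficients that are H\"older continuous in $x$ were handled by Mikulevi\v{c}ius and Pragarauskas \cite{MP} for large $p$, by Dong, Jung, and Kim \cite{DJK} for all $p$, and by Dong and Liu \cite{DL} in weighted spaces. Ryu \cite{Ryu} recently reached Dini continuous coefficients and showed that uniform continuity is not enough. For $x$-dependent coefficients these papers need $\lambda\ge\lambda_0$, or allow the constant to depend on $T$. For \eqref{qp} the threshold $\lambda_0$ is of order $|M|^\alpha$, so the estimates degenerate when the coefficient oscillates rapidly.

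For second-order equations with periodic coefficients, estimates independent of the period are due to Avellaneda and Lin \cite{AL89,AL91}. For divergence form equations, Niu and Zhuge \cite{NZ} obtained $W^1_p$-estimates that are uniform over all frequency matrices; see also \cite{NWXZ}. The closest non-local result is that of Kim, Nowak, and Weidner \cite{KNW}. They prove uniform interior Lipschitz and boundary H\"older estimates for symmetric divergence form operators with one periodic scale. For operators in non-divergence form, periodic homogenization is established in \cite{Sch10,KPZ,CCKW}, among other papers. Arisawa \cite{Ari} considered quasiperiodic multiples of a fixed L\'evy operator. The results in stationary ergodic media of Schwab \cite{Sch13} and of Klimsiak, Komorowski, and Marino \cite{KKM} rest on an Aleksandrov--Bakelman--Pucci (ABP) estimate, which Guillen and Schwab \cite{GS} proved when $a(x,\cdot)$ is a quadratic form in $y/|y|$. In Theorem \ref{thm2} and Corollary \ref{cor2} we construct the invariant density and prove homogenization for \eqref{qp} with arbitrary dependence on $y$.

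There are two difficulties. First, $\cL u(x)$ is not a combination of finitely many derivatives of $u$. We therefore work with the whole family of frozen operators and estimate its H\"older norm with respect to the frozen variable (Lemma \ref{lemsup}). The method, a Sobolev embedding in that variable for large $p$ followed by extrapolation of weighted inequalities, is that of \cite[Lemma 5.1]{DJK}, whose large $p$ part builds on \cite{MP}.

Second, we have neither an energy estimate nor an ABP estimate at our disposal. We prove uniqueness of the invariant measure by combining a weak type $(1,1)$ inequality with positivity, a device used by De Philippis and Rindler \cite{DPR} in another context. Uniqueness gives one-sided approximate correctors. Through the maximum principle, these reduce \eqref{goal} to the same estimate on a torus of lower dimension. The resulting induction is analogous to the scale reduction in \cite{NZ}.

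Section \ref{sec2} contains the statements, and Section \ref{sec3} collects estimates for translation invariant operators. Section \ref{sec4} shows how to transfer resolvent estimates from one operator to another. Invariant measures are studied in Section \ref{sec5}, and the main theorems are proved in Section \ref{sec6}.

\section{Notation and main results}\label{sec2}

We write $\partial^\alpha=-(-\Delta)^{\alpha/2}$, $\cS$ for the Schwartz class, and $\cM$ for the Hardy--Littlewood maximal operator. Functions may be complex valued. For $p\in(1,\infty)$ and $w\in A_p(\bR^d)$ with characteristic $[w]_{A_p}$, we set
\[
L_{p,w}=L_p(\bR^d,w\,dx),\qquad H^\alpha_{p,w}=(1-\Delta)^{-\alpha/2}L_{p,w},
\]
and we drop $w$ when $w=1$. The class $\cS$ is dense in both spaces.

Let $\cK$ be the space of real $b\in L_\infty(\bR^d)$ which, in the case $\alpha=1$, also satisfy
\[
\int_{r<|y|<R}y\,b(y)\frac{dy}{|y|^{d+1}}=0\quad\text{for all}\quad0<r<R.
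\]
It is weak-$*$ closed and invariant under dilations. For $b\in\cK$, let $L^b$ be the operator \eqref{op} with $a(x,y)=b(y)$.

\begin{assumption}\label{ass}
There are $\delta,\beta\in(0,1)$ and $K>0$ such that, for all points $\theta,\tilde\theta$ of the torus, the following hold.
\begin{enumerate}
\item[(i)] $A(\theta)=A(\theta,\cdot)$ belongs to $\cK$, and $\delta\le A(\theta)\le\delta^{-1}$.
\item[(ii)] $\|A(\theta)-A(\tilde\theta)\|_{L_\infty}\le K|\theta-\tilde\theta|^\beta$.
\end{enumerate}
\end{assumption}

We begin with the elliptic equation.

\begin{theorem}\label{thm1}
Let $\alpha\in(0,2)$, $p\in(1,\infty)$, and $[w]_{A_p}\le K_0$. Let $A$ satisfy Assumption \ref{ass} on $\bT^m$, let $M$ be any real $m\times d$ matrix, and define $\cL$ by \eqref{op} and \eqref{qp}. There is $N=N(d,m,\alpha,\beta,\delta,K,p,K_0)$ such that, for $u\in H^\alpha_{p,w}$ and $\Re\lambda\ge0$,
\begin{gather}
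\|\cL u\|_{L_{p,w}}\le N\|\partial^\alpha u\|_{L_{p,w}},\label{main0}\\
\|\partial^\alpha u\|_{L_{p,w}}+|\lambda|\|u\|_{L_{p,w}}\le N\|\lambda u-\cL u\|_{L_{p,w}}.\label{main1}
\end{gather}
If in addition $\lambda\ne0$, then $\lambda u-\cL u=f$ has a unique solution $u\in H^\alpha_{p,w}$ for each $f\in L_{p,w}$.
\end{theorem}

\begin{corollary}\label{cor1}
In the setting of Theorem \ref{thm1}, let $q\in(1,\infty)$, $T\in(0,\infty)$, and $Y=L_q((0,T);L_{p,w})$. For each $f\in Y$ there is a unique $u$ with $u,u_t,\partial^\alpha u\in Y$ such that $u_t-\cL u=f$ and $u(0,\cdot)=0$. It satisfies
\[
\|u_t\|_Y+\|\partial^\alpha u\|_Y\le N\|f\|_Y,
\]
where $N=N(d,m,\alpha,\beta,\delta,K,p,q,K_0)$ does not depend on $M$ or $T$.
\end{corollary}

The operator $\cL$ lifts to the torus as
\begin{equation}\label{lift}
\sL\psi(\theta)=L^{A(\theta)}[\psi(\theta+M\cdot)](0),\qquad\psi\in C^\infty(\bT^m).
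\end{equation}
A probability measure $\mu$ on $\bT^m$ is \emph{invariant} if $\mu(\sL\psi):=\int\sL\psi\,d\mu=0$ for all smooth $\psi$. The matrix $M$ is \emph{non-resonant} if $M^Tk\neq0$ for all $k\in\bZ^m\setminus\{0\}$. Equivalently, $M\bR^d$ is dense in $\bT^m$.

\begin{theorem}\label{thm2}
Let $A$ satisfy Assumption \ref{ass} on $\bT^m$, and let $M$ be non-resonant. Then there is exactly one invariant probability measure. It has a density $\rho$, and for each $\gamma\in(0,\beta)$,
\[
\|\rho\|_{C^\gamma(\bT^m)}\le N,\qquad\rho\ge N^{-1},
\]
where $N=N(d,m,\alpha,\beta,\gamma,\delta,K)$ does not depend on $M$.
\end{theorem}

\begin{corollary}\label{cor2}
In the setting of Theorem \ref{thm2}, put $\bar a=\int_{\bT^m}A(\theta)\rho(\theta)\,d\theta$. Let $\lambda>0$, $p\in(1,\infty)$, $w\in A_p$, and $f\in L_{p,w}$. Let $u_\varepsilon$ and $\bar u_\varepsilon$ solve $\lambda u-\cL u=f$ with the coefficients $A(Mx/\varepsilon,y/\varepsilon)$ and $\bar a(y/\varepsilon)$, respectively. Then $\|u_\varepsilon-\bar u_\varepsilon\|_{L_{p,w}}\to0$ as $\varepsilon\to0$.
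\end{corollary}

\begin{remark}
If $A$ is homogeneous of degree zero in $y$, then $\bar u_\varepsilon$ does not depend on $\varepsilon$. In general $\bar a(\cdot/\varepsilon)$ has no limit. The constants in \eqref{main1} and in Theorem \ref{thm2} come from compactness arguments and are not explicit. We do not track them as $\alpha\to2$.
\end{remark}

\section{Auxiliary results}\label{sec3}

We first record the known results that we use. Consider a kernel $\sk\in L_1(\bR^d)$ with
\begin{equation}\label{cz}
|\sk(x)|\le B|x|^{-d},\qquad|\sk(x+z)-\sk(x)|\le B|z|^{\alpha/2}|x|^{-d-\alpha/2}\quad\text{for }|x|\ge2|z|.
\end{equation}
\begin{enumerate}
\item[(F1)] If also $|\hat\sk|\le B$, then convolution with $\sk$ has norm at most $NB$ on $L_{p,w}$, where $N=N(d,\alpha,p,[w]_{A_p})$. The operator $\cM$ is bounded on $L_{p,w}$. See \cite[Chapter 7]{Gra}.
\item[(F2)] Let $\sk$ take values in a Banach space $X$ and satisfy \eqref{cz} in the norm of $X$. If the operator $F\mapsto\int\langle F(\cdot+z),\sk(z)\rangle\,dz$ has norm at most $B$ from $L_2(\bR^d;X^*)$ to $L_2$, then it has norm at most $N(d,\alpha)B$ from $L_1(\bR^d;X^*)$ to weak $L_1$. See \cite[Section 5.6]{Gra}.
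\item[(F3)] (Rubio de Francia extrapolation, see \cite{Duo}.) Suppose that a family of pairs satisfies $\|g\|_{L_{p,w}}\le N\|f\|_{L_{p,w}}$ for one $p\in(1,\infty)$ and all $w\in A_p$, with $N$ controlled by an upper bound for $[w]_{A_p}$. Then the same holds for every $p\in(1,\infty)$.
\item[(F4)] (Schwab and Silvestre \cite[Theorem 1.1]{SS}.) Let $a(x,\cdot)\in\cK$ and $\delta\le a\le\delta^{-1}$. If $U$ is smooth, $|U|\le1$ in $\bR\times\bR^d$, and $|U_t-\cL U|\le1$ in $\bR\times B_1$, then $[U]_{C^\nu(\bR\times B_{1/2})}\le N$. Here $\nu\in(0,1)$ and $N$ depend only on $d,\alpha,\delta$.
\end{enumerate}

Fix an even $\varphi\in C_0^\infty(B_1)$ with $\varphi\ge0$ and $\int\varphi=1$, and put $\varphi_r=r^{-d}\varphi(\cdot/r)$. The weighted Mikhlin theorem \cite{KW} shows that $\|u\|_{L_{p,w}}+\|\partial^\alpha u\|_{L_{p,w}}$ is an equivalent norm on $H^\alpha_{p,w}$, and that it controls $\|Du\|_{L_{p,w}}$ when $\alpha\ge1$. Applied to $(1-\hat\varphi(\xi))|\xi|^{-\alpha}$, it gives
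\begin{equation}\label{moll}
\|u-\varphi_\kappa*u\|_{L_{p,w}}\le N\kappa^\alpha\|\partial^\alpha u\|_{L_{p,w}}.
\end{equation}

For $b\in\cK$ we have the scaling rule $L^{b(r\cdot)}[u(r\cdot)](x)=r^\alpha(L^bu)(rx)$ and the product rule
\begin{equation}\label{prod}
|L^b(uv)-uL^bv-vL^bu|\le\|b\|_{L_\infty}\Gamma(u,v),
\end{equation}
where
\[
\Gamma(u,v)(x)=\int_{\bR^d}|u(x+y)-u(x)||v(x+y)-v(x)|\dy.
\]
We also set
\begin{gather*}
Qu(x)=\int_{\bR^d}|u(x+y)-u(x)|(1\wedge|y|)\dy,\qquad|u|_Q=\sup_{\bR^d}(|u|+Qu),\\
\vartheta(r)=r^{-\alpha}+\int_{\bR^d}(1\wedge|y|)\Big(1\wedge\frac{|y|}r\Big)\dy.
\end{gather*}
Then $\vartheta(r)\to0$ as $r\to\infty$, and a change of variables gives
\begin{equation}\label{small}
|r^{-\alpha}\chi(r\cdot)|_Q\le2\|\chi\|_{C^1}\vartheta(r).
\end{equation}

Let $E(x)=(1+|x|^2)^{-(d+\alpha)/2}$. An \emph{envelope} is a finite function $G=E*g$, where $g$ is a nonnegative function or measure. Sums and positive multiples of envelopes are envelopes, and so is $E$. We write $U\prec G$ if $U\in C^2$ and $|U|+|DU|+|D^2U|\le G$. For a function $g$ and $\kappa\in(0,1)$,
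\begin{equation}\label{env0}
\varphi_\kappa*g\prec N_\kappa E*|g|,\qquad E*|g|\le N\cM g.
\end{equation}

\begin{lemma}\label{lemenv}
Let $G$ be an envelope, $U\prec G$, $b\in\cK$, and $\chi\in C^2_b$. Then, with $N=N(d,\alpha)$,
\begin{gather}
G\prec NG,\qquad E*G\le NG,\qquad\sup_{B_4(x)}G\le NG(x),\label{env1}\\
|L^bU|\le N\|b\|_{L_\infty}G,\qquad|L^b(\chi U)-UL^b\chi|\le N\|b\|_{L_\infty}|\chi|_QG.\label{env2}
\end{gather}
\end{lemma}

\begin{proof}
The inequalities \eqref{env1} hold for $E$ and are preserved by convolution with $g\ge0$. For \eqref{env2}, split the integrals defining $L^bU$ and $\Gamma(\chi,U)$ at $|y|=1$. Use Taylor's formula and the last inequality of \eqref{env1} for $|y|<1$, and use $E*G\le NG$ for $|y|\ge1$. This gives the first bound and $\Gamma(\chi,U)\le N|\chi|_QG$. Now apply \eqref{prod}.
\end{proof}

Define the symbol $\sy_b$ by $L^be^{i\xi\cdot x}=-\sy_b(\xi)e^{i\xi\cdot x}$. By scaling, $|\sy_b(\xi)|\le N\|b\|_{L_\infty}|\xi|^\alpha$. Also $\sy_1=c|\xi|^\alpha$ with $c>0$, and $\Re\sy_b\ge\delta\sy_1$ if $b\ge\delta$. Fix $\Phi\in\cS$ with $\hat\Phi\in C_0^\infty(\bR^d\setminus\{0\})$ and $\sum_{j\in\bZ}\hat\Phi(2^{-j}\xi)=1$ for $\xi\ne0$.

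Estimates like \eqref{const} below are known; see \cite{DK,DL}. We give a proof because we also need the kernel bounds.

\begin{lemma}\label{lemker}
Let $a,b\in\cK$, $\delta\le a\le\delta^{-1}$, $\Re\lambda\ge0$, and $J\ge1$. Define $\sk^J$ by
\[
\widehat{\sk^J}(\xi)=\frac{\sy_b(\xi)}{\lambda+\sy_a(\xi)}\sum_{|j|\le J}\hat\Phi(2^{-j}\xi).
\]
Then $|\sk^J|\le N_J\|b\|_{L_\infty}E$. Moreover, $|\widehat{\sk^J}|\le B$ and \eqref{cz} hold with $B=N(d,\alpha,\delta)\|b\|_{L_\infty}$. Consequently, for $u\in\cS$,
\begin{equation}\label{const}
\|\partial^\alpha u\|_{L_{p,w}}+|\lambda|\|u\|_{L_{p,w}}\le N(d,\alpha,\delta,p,[w]_{A_p})\|\lambda u-L^au\|_{L_{p,w}}.
\end{equation}
\end{lemma}

\begin{proof}
Assume that $\|b\|_{L_\infty}=1$. The bound for $\widehat{\sk^J}$ follows from $|\lambda+\sy_a|\ge\delta\sy_1$. Let $\sk_j$ be the $j$-th term of $\sk^J$. We claim that
\begin{equation}\label{piece}
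|\sk_j(x)|+2^{-j}|D\sk_j(x)|\le N2^{jd}E(2^jx).
\end{equation}
By scaling we may take $j=0$. Let $Z_t$ be the L\'evy process with generator $L^{a-\delta}$, and define $\Phi_t$ by $\hat\Phi_t=e^{-t\delta\sy_1}\hat\Phi$. Comparing Fourier transforms, we find
\[
\sk_0(x)=-\int_0^\infty e^{-\lambda t}\,\mathbb E\big[(L^b\Phi_t)(x+Z_t)\big]\,dt.
\]
The Schwartz seminorms of $\Phi_t$ decay exponentially, so $|L^b\Phi_t|+|DL^b\Phi_t|\le Ne^{-ct}E$ by \eqref{env2}. By \eqref{env2} and scaling, $L^{a-\delta}[E(\cdot/r)]\le Nr^{-\alpha}E(\cdot/r)$. Dynkin's formula and Gr\"onwall's inequality yield
\[
\mathbb E\big[E((x+Z_t)/r)\big]\le e^{Nt/r^\alpha}E(x/r).
\]
Take $r^\alpha=1+t$ and use $E\le E(\cdot/r)\le r^{d+\alpha}E$. We get $\mathbb E[E(x+Z_t)]\le N(1+t)^{1+d/\alpha}E(x)$, and \eqref{piece} follows.

For $|x|\ge2|z|$, \eqref{piece} gives $|\sk_j(x+z)-\sk_j(x)|\le N(2^j|z|)^{\alpha/2}2^{jd}E(2^jx)$. Summation in $j$ proves the kernel bounds. Finally,
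\begin{equation}\label{limit}
\sk^J*(\lambda u-L^au)\to-L^bu\quad\text{pointwise as }J\to\infty.
\end{equation}
Thus \eqref{const} follows from (F1) and Fatou's lemma, used with $b=1$ and with $b=a$.
\end{proof}

It will be useful to separate the torus on which $A$ is defined from the torus on which $M$ acts. Until the end of the proof of Proposition \ref{propmain}, $A$ satisfies Assumption \ref{ass} on a torus $\Sigma=\bT^\ell$. We fix $\gamma\in(0,\beta)$, set $X=C^\gamma(\Sigma)$, and define $\fL u(x)\in X$ by
\[
\fL u(x)(\sigma)=L^{A(\sigma)}u(x),\qquad\sigma\in\Sigma.
\]
Taking $\lambda=0$ and $b=A(\sigma)$ in Lemma \ref{lemker}, we obtain an $X$-valued kernel, denoted by $\mathbf k^J_a$. Since $\sk^J$ is linear in $b$, this kernel is integrable and satisfies \eqref{cz} in the norm of $X$, with $B$ independent of $J$.

\begin{lemma}\label{lemsup}
There is $N=N(d,\ell,\alpha,\beta,\gamma,\delta,K,p,[w]_{A_p})$ such that
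\begin{equation}\label{sup}
\big\|\|\mathbf k^J_a*f\|_X\big\|_{L_{p,w}}\le N\|f\|_{L_{p,w}},\qquad\big\|\|\fL u\|_X\big\|_{L_{p,w}}\le N\|\partial^\alpha u\|_{L_{p,w}}
\end{equation}
for $f\in L_{p,w}$ and $u\in\cS$. In particular, $\fL$ extends by continuity to $H^\alpha_{p,w}$.
\end{lemma}

\begin{proof}
Fix $\gamma_1\in(\gamma,\beta)$, and first take $p>\ell/(\gamma_1-\gamma)$. By the Sobolev embedding on $\Sigma$,
\[
\|F\|_X^p\le N\int_\Sigma|F|^p\,d\sigma+N\int_\Sigma\int_\Sigma\frac{|F(\sigma)-F(\tilde\sigma)|^p}{|\sigma-\tilde\sigma|^{\ell+\gamma_1p}}\,d\sigma\,d\tilde\sigma.
\]
Put $F=\mathbf k^J_a*f(x)$ and integrate against $w\,dx$. Apply Lemma \ref{lemker} and (F1) with $b=A(\sigma)$ and with $b=A(\sigma)-A(\tilde\sigma)$. The resulting double integral converges because $\gamma_1<\beta$. This proves the first inequality for large $p$, and (F3) extends it to all $p$. The second one follows from \eqref{limit} with $a=1$ and Fatou's lemma.
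\end{proof}

For $\tau\in(0,1)$ we fix a smooth partition of unity $\zeta_1,\dots,\zeta_I$ on $\Sigma$, where $I=I(\tau)$, such that $\zeta_i\ge0$ is supported within distance $\tau$ of a point $\sigma_i$. Then
\begin{equation}\label{part}
\sup_\Sigma\Big|F-\sum_iF(\sigma_i)\zeta_i\Big|\le\tau^\gamma\|F\|_X.
\end{equation}

\section{Resolvent estimates for uniformly continuous coefficients}\label{sec4}

Let $\cP\subset X^*$ be the convex set of Borel probability measures on $\Sigma$, with the metric given by the norm of $X^*$. By the Arzel\`a--Ascoli theorem, convergence in $\cP$ is the same as weak convergence of measures. For a uniformly continuous map $P:\bR^d\to\cP$ with modulus of continuity $\omega$, set
\begin{equation}\label{opP}
\cL u(x)=\langle P(x),\fL u(x)\rangle.
\end{equation}
This is \eqref{op} with $a(x,\cdot)=\int_\Sigma A(\sigma)P(x)(d\sigma)\in\cK$, and $\delta\le a\le\delta^{-1}$. By \eqref{sup}, $\cL$ is bounded from $H_2^\alpha$ to $L_2$, and uniform convergence of $P$ implies convergence of $\cL$ in the operator norm.

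In this section $\|\cdot\|=\|\cdot\|_{L_{2,w}}$, where
\begin{equation}\label{wt}
[w]_{A_2}\le K_0,\qquad w,\,1/w\in L_\infty.
\end{equation}
Thus $L_{2,w}=L_2$ as sets. The \emph{data} are $d,\ell,\alpha,\beta,\gamma,\delta,K,K_0$. Constants $N$ depend only on the data and on any indicated subscripts. Constants $C$ may also depend on $\omega$.

Put $\bC_+=\{\Re\lambda>0\}$ and $[u]_\lambda=\|\partial^\alpha u\|+|\lambda|\|u\|$. We call $\lambda\in\bC_+$ \emph{regular} if $\lambda-\cL:H_2^\alpha\to L_2$ is bijective, and we then denote the inverse by $\cR_\lambda$. Let $\sN(\lambda)$ and $\sN_*(\lambda)$ be the best constants in
\[
[\cR_\lambda f]_\lambda\le\sN(\lambda)\|f\|,\qquad[\cR_\lambda f]_\lambda\le\sN_*(\lambda)\|G\|,
\]
where the second inequality is required for all envelopes $G\in L_2$ and all $f$ with $|f|\le G$. Clearly $\sN_*(\lambda)\le\sN(\lambda)<\infty$.

\begin{lemma}\label{lemloc}
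For $\lambda\in\bC_+$ and $u\in H_2^\alpha$,
\begin{equation}\label{loc}
[u]_\lambda\le N\|\lambda u-\cL u\|+C\|u\|.
\end{equation}
There is $\lambda_0>0$, depending on the data and $\omega$, such that each $\lambda\in\bC_+$ with $|\lambda|\ge\lambda_0$ is regular and has $\sN(\lambda)\le N$. For every regular $\lambda$,
\begin{equation}\label{NN}
\sN(\lambda)\le C(1+\sN_*(\lambda)).
\end{equation}
\end{lemma}

\begin{proof}
We freeze the coefficients, as in \cite{MP,DJK}. Let $u\in\cS$ and $f=\lambda u-\cL u$. Take a real $\xi\in C_0^\infty(B_r)$ with $\int\xi^2=1$, and put $\xi_z=\xi(\cdot-z)$. By \eqref{prod},
\[
|L^b(\xi_zu)-\xi_zL^bu|\le\|b\|_{L_\infty}F_z,\qquad F_z:=|u|\int_{\bR^d}|\nabla_y^\alpha\xi_z|\dy+\Gamma(\xi_z,u).
\]
Minkowski's inequality gives $(\int F_z^2\,dz)^{1/2}\le N_r(|u|+Qu)$. Applying \eqref{const} to $\xi_zu$ with the coefficient $a(z,\cdot)$, we get
\[
\|\xi_z\partial^\alpha u\|+|\lambda|\|\xi_zu\|\le N\|\xi_zf\|+N\omega(r)\big\|\xi_z\|\fL u\|_X\big\|+N\|F_z\|.
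\]
Square this, integrate in $z$, and use \eqref{sup}. If $r$ is small enough, we obtain
\[
[u]_\lambda\le N\|f\|+C(\|u\|+\|Qu\|).
\]
Splitting the integral at $|y|=\kappa$ shows that $Qu\le N\kappa^{2-\alpha}\cM(Du)1_{\alpha\ge1}+N_\kappa\cM u$. A small $\kappa$ now gives \eqref{loc}.

For constant $P$, every $\lambda\in\bC_+$ is regular by the Fourier transform. The second assertion therefore follows from \eqref{loc} and the method of continuity along $tP+(1-t)P(0)$.

It remains to prove \eqref{NN} for $|\lambda|<\lambda_0$. Given $f\in L_2$, let $v=\cR_{\lambda_0}f$, so that $[v]_{\lambda_0}\le N\|f\|$ and
\[
\cR_\lambda f=v+(\lambda_0-\lambda)\cR_\lambda(\varphi_\kappa*v)+(\lambda_0-\lambda)\cR_\lambda(v-\varphi_\kappa*v).
\]
By \eqref{env0} and \eqref{moll}, $\sN(\lambda)\le N+N_\kappa\sN_*(\lambda)+N\lambda_0\kappa^\alpha\sN(\lambda)$. Choose $\kappa$ small.
\end{proof}

The set of regular points is open, and a limit in $\bC_+$ of regular points with bounded $\sN$ is regular. Hence Lemma \ref{lemloc} yields a \emph{continuation principle}: if $\Omega\subset\bC_+$ is connected and unbounded, and $\sN$ is bounded on the regular points of $\Omega$, then all points of $\Omega$ are regular.

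By Lemma \ref{lemenv}, we can fix $\Lambda=\Lambda(d,\alpha,\delta)>1$ such that $\cL G\le(\Lambda-1)G$ for all envelopes $G$. The pointwise bounds in the next lemma do not involve $\omega$.

\begin{lemma}\label{lempt}
Every $\lambda$ with $\Re\lambda\ge\Lambda$ is regular, and $\sN(\lambda)\le C$. Let $f\in L_2$, and let $G\in L_2$ be an envelope.
\begin{enumerate}
\item[(i)] If $|f|\le G$ and $\Re\lambda\ge\Lambda$, then $|\cR_\lambda f|\le NG$. If $f$ is real and $f\le G$, then $\cR_\Lambda f\le NG$.
\item[(ii)] If $|f|\le G$ and $s\in\bR$, then $u=\cR_{\Lambda+is}f$ satisfies
\[
|e^{ist}u(x+z)-u(x)|\le N(|t|+|z|)^\nu G(x)\quad\text{for }t\in\bR,\ |z|\le1.
\]
\item[(iii)] If $f\in C_0^\infty$, $\lambda$ is regular, and $P$ is smooth with bounded derivatives, then $\cR_\lambda f\in H_2^k$ for all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $\fL$ commutes with translations. Hence difference quotients show that, in the setting of (iii), $u=\cR_\lambda f$ satisfies $Du\in H_2^\alpha$ and $(\lambda-\cL)Du=Df+\langle DP,\fL u\rangle$. Iteration proves (iii).

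We next prove (i) and (ii) for regular $\lambda$. Replace $P$ by $\varphi_{1/n}*P$, $f$ by $\varphi_{1/n}*(f1_{B_n})$, and $G$ by $NG$. For large $n$ the point $\lambda$ stays regular, and the solutions converge in $L_2$. So we may assume the hypotheses of (iii). Then $u=\cR_\lambda f$ is smooth and vanishes at infinity.

Suppose that $|u|-G$ has a positive maximum at $x_0$. After multiplying $u$ and $f$ by a unimodular constant, we have $u(x_0)>G(x_0)$, and $\Re u-G$ is maximal at $x_0$. At this point
\[
\Re f=(\Re\lambda)u-\cL\Re u>\Lambda G-\cL G\ge G,
\]
a contradiction. The same argument applied to $u-G$ proves the one-sided bound.

For (ii), put $U=e^{ist}u$ and take $\xi\in C_0^\infty(B_3(x))$ with $0\le\xi\le1$ and $\xi=1$ on $B_2(x)$. In $\bR\times B_1(x)$,
\[
(\partial_t-\cL)(\xi U)=e^{ist}(f-\Lambda u)+\cL((1-\xi)U).
\]
By (i) and \eqref{env1}, the right-hand side is bounded by $NG(x)$ there, and $|\xi U|\le NG(x)$ everywhere. Now (F4) gives (ii) for $|z|<1/2$, and (i) gives it for the remaining $z$.

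Finally, (i) and \eqref{loc} show that $\sN_*\le C$ at the regular points of $\{\Re\lambda\ge\Lambda\}$. By \eqref{NN} and the continuation principle, all points of this half-plane are regular and satisfy $\sN\le C$.
\end{proof}

We can now transfer estimates from an averaged operator to $\cL$. It is essential that $\eta$ and $\mathcal Z$ below do not depend on $\omega$.

\begin{proposition}\label{propcomp}
For each $\bar N\ge1$ there are $\eta>0$ and a finite set $\mathcal Z\subset C^\infty(\Sigma;\bR)$, depending only on $\bar N$ and the data, with the following property. Let $P,\bar P:\bR^d\to\cP$ be uniformly continuous, with operators $\cL,\bar\cL$, and suppose that
\begin{enumerate}
\item[(a)] every $\lambda\in\bC_+$ is regular for $\bar\cL$, and $[u]_\lambda\le\bar N\|\lambda u-\bar\cL u\|$ for $u\in H_2^\alpha$;
\item[(b)] $\|\bar P(x)-\bar P(z)\|_{X^*}\le\eta$ for $|x-z|\le1$;
\item[(c)] for each $\zeta\in\mathcal Z$ there is a real $\chi\in C_b^2$ such that
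\[
\langle P-\bar P,\zeta\rangle+\cL\chi\le\eta,\qquad|\chi|_Q\le\eta.
\]
\end{enumerate}
Then $\sN(\lambda)\le C$ at every regular point of $\cL$, where $C$ depends only on the data, $\bar N$, and the modulus $\omega$ of $P$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lemloc} and \ref{lempt}, it suffices to bound $\sN_*(\lambda)$ when $0<\Re\lambda<\Lambda$. Let $s=\Im\lambda$ and $|f|\le G_0$, where $G_0$ is an envelope with $\|G_0\|=1$. We will find $u\in H_2^\alpha$ and an envelope $G_1$ such that
\begin{equation}\label{half}
[u]_\lambda\le C,\qquad|\lambda u-\cL u-f|\le G_1,\qquad\|G_1\|\le1/2.
\end{equation}
This gives $\sN_*(\lambda)\le C+\sN_*(\lambda)/2$, as required.

First try $u=\cR_{\Lambda+is}f$, for which $\lambda u-\cL u-f=(\Re\lambda-\Lambda)u$. Lemma \ref{lempt}(ii) with $z=0$ and $t=\pi/|s|$ gives $|u|\le N|s|^{-\nu}G_0$. So \eqref{half} holds if $|s|$ exceeds a constant depending only on the data. From now on we may assume that $|\lambda|\le N$.

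Let $\kappa,\tau,\eta\in(0,1)$, and let $\mathcal Z=\{\pm\zeta_1,\dots,\pm\zeta_I\}$ with $\zeta_i$ from \eqref{part}. Define
\[
g=(\Lambda-\lambda)\cR_\Lambda f,\quad v_0=(\lambda-\bar\cL)^{-1}g,\quad v=\varphi_\kappa*v_0,\quad h=(\cL-\bar\cL)v,
\]
and put
\[
u=\cR_\Lambda f+v+\cR_\Lambda h,\qquad G=E*\|\fL v_0\|_X.
\]
By Lemma \ref{lempt}(i), $\|g\|\le N$. Hence (a) and \eqref{sup} give
\[
[v]_\lambda+\|h\|+\|G\|\le N\bar N,
\]
and therefore $[u]_\lambda\le C$. A direct computation shows that $\lambda u-\cL u-f=I_1+I_2+I_3$, where
\begin{gather*}
I_1=\varphi_\kappa*g-g,\qquad I_3=(\lambda-\Lambda)\cR_\Lambda h,\\
I_2(x)=\int_{\bR^d}\varphi_\kappa(x-z)\langle\bar P(z)-\bar P(x),\fL v_0(z)\rangle\,dz.
\end{gather*}

\noindent\emph{Estimates of $I_1$ and $I_2$.} Lemma \ref{lempt}(ii) gives $|I_1|\le N\kappa^\nu G_0$, and (b) gives $|I_2|\le N_\kappa\eta G$.

\smallskip
\noindent\emph{Estimate of $I_3$.} Put $V_i(x)=\fL v(x)(\sigma_i)$ and $\phi_i=\langle P-\bar P,\zeta_i\rangle$. Since $\fL v=\varphi_\kappa*\fL v_0$, we have by \eqref{env0} and \eqref{part}
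\begin{equation}\label{split}
V_i\prec N_\kappa G,\qquad\Big|h-\sum_i\phi_iV_i\Big|\le N_\kappa\tau^\gamma G.
\end{equation}
Let $U\ge0$ satisfy $U\prec G$, and let $\chi$ correspond to $\pm\zeta_i$ in (c). By \eqref{env2},
\[
\pm\phi_iU\le\eta U-U\cL\chi\le(\Lambda-\cL)(\chi U)+N\eta G.
\]
Since $\chi U\in H_2^2$, the one-sided bound in Lemma \ref{lempt}(i) yields
\[
\pm\cR_\Lambda(\phi_iU)\le\chi U+N\eta G\le N\eta G.
\]
Each $V_i$ is a linear combination of three such functions $U$ with coefficients bounded by $N_\kappa$. Indeed, take suitable multiples of $\Re V_i+N_\kappa G$, $\Im V_i+N_\kappa G$, and $G$. Together with \eqref{split} and Lemma \ref{lempt}(i), this gives $|I_3|\le N_\kappa(\tau^\gamma+I\eta)G$.

\smallskip
We may thus take $G_1=N\kappa^\nu G_0+N_\kappa(\tau^\gamma+I\eta)G$. Choosing first $\kappa$, then $\tau$, and then $\eta$, we obtain \eqref{half}.
\end{proof}

\section{Invariant measures on the torus}\label{sec5}

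Let $P:\bT^m\to\cP$ be continuous, and let $M$ be a real $m\times d$ matrix. For $\theta\in\bT^m$, let $\cL^\theta$ be the operator \eqref{opP} associated with $x\mapsto P(\theta+Mx)$. For $\psi\in C^\infty(\bT^m)$ put
\[
\fL\psi(\theta)=\fL[\psi(\theta+M\cdot)](0),\qquad\sL\psi(\theta)=\langle P(\theta),\fL\psi(\theta)\rangle.
\]
Then $\cL^\theta[\psi(\theta+M\cdot)]=(\sL\psi)(\theta+M\cdot)$. We recover \eqref{lift} when $\Sigma=\bT^m$ and $P(\theta)$ is the Dirac mass at $\theta$. Let $\cI$ be the compact convex set of invariant probability measures of $\sL$. The substitution
\begin{equation}\label{dil}
M\to RM,\qquad A(\sigma,y)\to A(\sigma,Ry)
\end{equation}
preserves Assumption \ref{ass} and multiplies $\sL$ by $R^\alpha$, so it does not change $\cI$.

We begin with a standard duality formula.

\begin{lemma}\label{lemdual}
The set $\cI$ is nonempty, and for real $\phi\in C(\bT^m)$,
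\[
\inf_{\psi\in C^\infty(\bT^m;\bR)}\max_{\bT^m}(\phi+\sL\psi)=\max_{\mu\in\cI}\mu(\phi).
\]
\end{lemma}

\begin{proof}
Denote the left-hand side by $\mathsf p(\phi)$. Since $\sL\psi\ge0$ at a minimum point of $\psi$, we have $\min\phi\le\mathsf p(\phi)\le\max\phi$. The functional $\mathsf p$ is sublinear and dominates every $\mu\in\cI$. By the Hahn--Banach theorem there is a linear functional $\mu\le\mathsf p$ with $\mu(\phi)=\mathsf p(\phi)$. It is a probability measure because $\mathsf p\le\max$. It is invariant because $\mathsf p(\pm\sL\psi)\le0$.
\end{proof}

\begin{proposition}\label{properg}
If $M$ is non-resonant, then $\cI$ has exactly one element.
\end{proposition}

\begin{proof}
Define the averaging operator
\[
S_rg(\theta)=\int_{\bR^d}\varphi_r(z)g(\theta+Mz)\,dz.
\]
It is a symmetric convolution operator on $\bT^m$ and acts also on measures. In the first two steps $\mu$ is an extreme point of $\cI$, and $\|\cdot\|_{TV}$ is the total variation norm.

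\smallskip
\noindent\emph{Step 1. If $\phi$ is real and continuous with $\mu(\phi)=0$, then $\|S_r(\phi\mu)\|_{TV}\to0$ as $r\to\infty$.}

Suppose that a real $g$ with $|g|\le1$ is orthogonal in $L_2(\mu)$ to the constants and to all $\sL\psi$. Then $(1\pm g)\mu\in\cI$, so $g=0$ $\mu$-a.e. By the Hahn--Banach theorem, $\phi$ is a limit in $L_1(\mu)$ of functions $c+\sL\psi$, and $c\to0$ because $\mu(\phi)=0$. So we may assume that $\phi=\sL\psi$.

Let $g$ be smooth with $|g|\le1$, and put $h=S_rg$. The $j$-th derivatives of $x\mapsto h(\theta+Mx)$ are bounded by $Nr^{-j}$ for $j\le2$. Hence $|\sL h|\le Nr^{-\alpha}$, and \eqref{prod} gives
\[
|\sL(h\psi)-h\sL\psi|\le N_{\psi,M}\,\vartheta(r).
\]
Since $\mu(\sL(h\psi))=0$, we get $|\mu(\phi S_rg)|\le N_{\psi,M}\,\vartheta(r)$. Now take the supremum over $g$.

\smallskip
\noindent\emph{Step 2. We have $\|S_r\mu-d\theta\|_{TV}\to0$ as $r\to\infty$.}

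Put $\bar P=\int P\,d\mu\in\cP$ and $\bar a=\int A(\sigma)\bar P(d\sigma)$. Let $F_n$ be the Fej\'er kernels on $\bT^m$, and consider the trigonometric polynomials
\[
\rho_n=F_n*S_r\mu,\qquad\Xi_n=F_n*S_r\big((P-\bar P)\mu\big).
\]
The first is a probability density, and the second takes values in $X^*$. We have $|\langle\Xi_n,F\rangle|\le2\rho_n\sup|F|$ for $F\in X$. So \eqref{part} gives
\begin{equation}\label{xi}
\int_{\bT^m}\|\Xi_n\|_{X^*}\,d\theta\le\epsilon_r:=\inf_{\tau}\Big(2\tau^\gamma+\sum_{i=1}^{I(\tau)}\big\|S_r\big(\langle P-\bar P,\zeta_i\rangle\mu\big)\big\|_{TV}\Big).
\end{equation}
By Step 1, $\epsilon_r\to0$ as $r\to\infty$.

Let $k\in\bZ^m\setminus\{0\}$ and $\xi=-2\pi M^Tk$, so that $\xi\neq0$. Testing the invariance of $\mu$ with $e^{-2\pi ik\cdot\theta}$, we obtain
\[
\sy_{\bar a}(\xi)\hat\rho_n(k)+\langle\hat\Xi_n(k),\sy_{A(\cdot)}(\xi)\rangle=0.
\]
Only finitely many $k$ occur, and $\mathbf k^J_{\bar a}$ has integral zero. Hence, for $J$ large,
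\begin{equation}\label{rep}
1-\rho_n(\theta)=\int_{\bR^d}\langle\Xi_n(\theta+Mz),\mathbf k_{\bar a}^J(z)\rangle\,dz.
\end{equation}

The operator $F\mapsto\int\langle F(\cdot+z),\mathbf k^J_{\bar a}(z)\rangle\,dz$ on $\bR^d$ is the transpose of convolution with $\mathbf k^J_{\bar a}$. By \eqref{sup} with $p=2$ and (F2), it is of weak type $(1,1)$, uniformly in $J$. We transfer this bound to the torus by Calder\'on's method \cite{Cal}. Apply the operator to $F(x)=1_{B_{2R}}(x)\Xi_n(\theta+Mx)$. Given $t>0$, by \eqref{rep} the result differs from $1-\rho_n(\theta+Mx)$ by less than $t/2$ for all $x\in B_R$ and all $\theta$, once $R$ is large. Thus
\[
|\{x\in B_R:1-\rho_n(\theta+Mx)>t\}|\le\frac Nt\int_{B_{2R}}\|\Xi_n(\theta+Mx)\|_{X^*}\,dx.
\]
Integration in $\theta$ and \eqref{xi} give $|\{1-\rho_n>t\}|\le N\epsilon_r/t$. Since $\rho_n\ge0$ and $\int\rho_n=1$,
\[
\|\rho_n-1\|_{L_1}=2\int_{\bT^m}(1-\rho_n)_+\,d\theta\le2\int_0^1\Big(1\wedge\frac{N\epsilon_r}t\Big)dt\le N\epsilon_r^{1/2}.
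\]
Letting $n\to\infty$ completes this step.

\smallskip
\noindent\emph{Step 3. Let $\phi$ be smooth, $|\phi|\le1$, and $R>0$. There is $\Psi_R\in C(\bT^m)$ such that $\mu(\Psi_R)=\mu(\phi)$ for all $\mu\in\cI$, and}
\begin{equation}\label{slow}
|\Psi_R|\le N,\qquad|\Psi_R(\theta+Mz)-\Psi_R(\theta)|\le N(|z|/R)^\nu.
\end{equation}

By \eqref{dil} we may take $R=1$. We use Lemma \ref{lempt} with $w=1$. Put
\[
u_\theta=(\Lambda-\cL^\theta)^{-1}[\varphi\,\phi(\theta+M\cdot)],\qquad\Psi(\theta)=\Lambda\int_{\bR^d}u_{\theta-Mx}(x)\,dx.
\]
By that lemma,
\begin{equation}\label{uth}
|u_\theta(x)|\le NE(x),\qquad|u_\theta(x+z)-u_\theta(x)|\le N|z|^\nu E(x)\quad\text{for }|z|\le1.
\end{equation}
For functions satisfying \eqref{uth}, convergence in $L_2$ implies uniform convergence. The map $\theta\mapsto u_\theta$ is continuous into $L_2$, so $\Psi$ is continuous. Also $\Psi(\theta+Mz)=\Lambda\int u_{\theta-Mx}(x+z)\,dx$, which gives \eqref{slow}.

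Let $\mu\in\cI$. Its support is all of $\bT^m$. Otherwise, take a smooth $\psi\ge0$, $\psi\not\equiv0$, that vanishes near the support. Since $M\bR^d$ is dense, $\sL\psi>0$ on the support, which contradicts invariance.

We regularize the measure and the coefficient together, as is usual for Fokker--Planck equations (see, e.g., \cite{Fig}). Let $h_n$ be standard even mollifiers on $\bT^m$ with shrinking supports, and set
\[
\mu_n=h_n*\mu>0,\qquad P_n=\mu_n^{-1}\,h_n*(P\mu).
\]
Then $P_n:\bT^m\to\cP$ is smooth and $P_n\to P$ uniformly. Since $\fL$ commutes with translations, $\mu_n\,d\theta$ is invariant for the coefficient $P_n$. Define $\cL_n^\theta$, $u_\theta^n$, and $\Psi^n$ with $P_n$ in place of $P$.

Test the invariance of $\mu_n$ with $\theta\mapsto\int g(\theta-Mx)u(x)\,dx$, where $g\in C^\infty(\bT^m)$ and $u\in C_0^\infty(\bR^d)$. The operator $\fL$ maps this function to $\int g(\theta-Mx)\fL u(x)\,dx$. Since $g$ is arbitrary, we find that for all $\theta$
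\[
\int_{\bR^d}\mu_n(\theta+Mx)\,\cL_n^\theta u(x)\,dx=0.
\]
By density this holds for $u\in W_1^2(\bR^d)$. All derivatives of $u_\theta^n$ are bounded by Lemma \ref{lempt}(iii), and $|u^n_\theta|\le NE$. By interpolation on unit balls, its first two derivatives are $O(|x|^{-d-\alpha/2})$. So we may take $u=u_\theta^n$, which gives
\[
\Lambda\int_{\bR^d}\mu_n(\theta+Mx)u_\theta^n(x)\,dx=\int_{\bR^d}(\mu_n\phi)(\theta+Mx)\varphi(x)\,dx.
\]
Integrating in $\theta$, we obtain $\int\mu_n\Psi^n\,d\theta=\int\mu_n\phi\,d\theta$. Finally, $u_\theta^n\to u_\theta$ in $L_2$ uniformly in $\theta$, and \eqref{uth} holds for $u^n_\theta$. Hence $\Psi^n\to\Psi$ uniformly, and $\mu(\Psi)=\mu(\phi)$.

\smallskip
\noindent\emph{Step 4.} For an extreme point $\mu$ of $\cI$, Step 3 gives
\[
\Big|\mu(\phi)-\int_{\bT^m}\Psi_R\,d\theta\Big|\le|\mu(\Psi_R-S_r\Psi_R)|+N\|S_r\mu-d\theta\|_{TV}.
\]
The first term on the right is at most $N(r/R)^\nu$. Let $R\to\infty$ and then $r\to\infty$. By Step 2, $\mu(\phi)=\lim_{R\to\infty}\int\Psi_R\,d\theta$, which does not depend on $\mu$. So $\cI$ has only one extreme point, and the Krein--Milman theorem finishes the proof.
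\end{proof}

For a general $M\ne0$, the closure of $M\bR^d$ in $\bT^m$ is a subtorus of dimension $m'\ge1$. After a change of coordinates in $GL_m(\bZ)$, we have
\begin{equation}\label{coord}
\theta=(\theta',\theta'')\in\bT^{m'}\times\bT^{m-m'},\qquad Mx=(M'x,0),
\end{equation}
with $M'$ non-resonant. Let $\mu^{\theta''}$ be the unique invariant measure on $\bT^{m'}$ for $M'$ and $P(\cdot,\theta'')$, and set
\begin{equation}\label{Pbar}
\bar P(\theta'')=\int_{\bT^{m'}}P(\theta',\theta'')\,\mu^{\theta''}(d\theta').
\end{equation}

\begin{lemma}\label{lemfib}
The map $\bar P:\bT^{m-m'}\to\cP$ is continuous. Each $\mu\in\cI$ has the form $\mu^{\theta''}(d\theta')\bar\mu(d\theta'')$. For each real $\zeta\in X$ and each $\eta>0$ there is a real $\psi\in C^\infty(\bT^m)$ such that
\[
\langle P(\theta)-\bar P(\theta''),\zeta\rangle+\sL\psi(\theta)\le\eta\quad\text{on }\bT^m.
\]
\end{lemma}

\begin{proof}
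If $\theta_n''\to\theta''$, every weak limit point of $\mu^{\theta_n''}$ is invariant for $P(\cdot,\theta'')$, so it equals $\mu^{\theta''}$. This proves continuity. Test $\mu\in\cI$ with $g(\theta'')\psi(\theta')$, where $\psi$ runs over a countable $C^2$-dense set of smooth functions. We see that almost every conditional measure of $\mu$ given $\theta''$ is invariant, and hence equals $\mu^{\theta''}$. In particular $\mu(\langle P-\bar P,\zeta\rangle)=0$ for all $\mu\in\cI$, and Lemma \ref{lemdual} provides $\psi$.
\end{proof}

\section{Proofs of the main theorems}\label{sec6}

The following compactness statement will be used twice.

\begin{lemma}\label{lemcpt}
Fix a continuous $P:\bT^m\to\cP$. Let $|M_n|=1$, and let $A_n$ satisfy Assumption \ref{ass} on $\Sigma$ with fixed constants. Along a subsequence, $M_n\to M\ne0$ and $A_n(\sigma)\to A(\sigma)$ weakly-$*$ for each $\sigma$, where $A$ satisfies the same assumption. For each smooth $\psi$, the corresponding operators satisfy $\sL_n\psi\to\sL\psi$ uniformly.
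\end{lemma}

\begin{proof}
The first assertion follows from a diagonal argument and the common H\"older bound. The function
\[
y\mapsto|y|^{-d-\alpha}\nabla_y^\alpha[\psi(\theta+M\cdot)](0)
\]
depends continuously on $(\theta,M)$ as an element of $L_1(\bR^d)$. Bounded weak-$*$ convergence is uniform on compact subsets of $L_1$, and here it is also uniform in $\sigma$ by the H\"older bound. This gives the second assertion.
\end{proof}

\begin{proposition}\label{propmain}
Let $m\ge0$, and let $P:\bT^m\to\cP$ be continuous. There is $N_P$, depending only on $P$ and the data, with the following property. For all $A$ satisfying Assumption \ref{ass} on $\Sigma$, all $M$ and $\theta$, and all $w$ satisfying \eqref{wt}, every $\lambda\in\bC_+$ is regular for $\cL^\theta$ and $\sN(\lambda)\le N_P$.
\end{proposition}

\begin{proof}
We use induction on $m$. If $m=0$ or $M=0$, the operator is translation invariant and \eqref{const} applies. Let $m\ge1$. By the continuation principle, it suffices to bound $\sN$ at regular points. Suppose that there are $A_n$, $M_n\neq0$, $\theta_n$, $w_n$, and regular points $\lambda_n$ for which the constants $\sN_n=\sN(\lambda_n)$ tend to infinity.

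The substitution \eqref{dil}, together with $\lambda\to R^\alpha\lambda$ and $w\to w(R\cdot)$, changes neither $\sN$ nor \eqref{wt}. So we may assume that $|M_n|=1$ and pass to the subsequence of Lemma \ref{lemcpt}. Use the coordinates \eqref{coord} of the limit $M$, and write $M_nx=(M_n'x,M_n''x)$. Then $M_n''\to0$.

Let $\bar P$ be the map \eqref{Pbar} of the limit operator $\sL$. It does not depend on $n$, and it is defined on a torus of dimension less than $m$. The induction hypothesis provides $\bar N=N_{\bar P}$, and Proposition \ref{propcomp} then provides $\eta$ and $\mathcal Z$. By Lemma \ref{lemfib} with $\eta/2$ and Lemma \ref{lemcpt}, there are smooth functions $\psi_\zeta$ such that, for all large $n$,
\begin{equation}\label{corr}
\langle P-\bar P,\zeta\rangle+\sL_n\psi_\zeta\le\eta\quad\text{on }\bT^m,\qquad\zeta\in\mathcal Z.
\end{equation}
By \eqref{small}, we can fix $R$, independent of $n$, such that the functions
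\[
\chi_{\zeta,n}(x)=R^{-\alpha}\psi_\zeta(\theta_n+RM_nx)
\]
satisfy $|\chi_{\zeta,n}|_Q\le\eta$.

Now rescale by $R$. We apply Proposition \ref{propcomp} with the coefficient $A_n(\sigma,Ry)$, the weight $w_n(R\cdot)$, and the maps
\[
x\mapsto P(\theta_n+RM_nx),\qquad x\mapsto\bar P(\theta_n''+RM_n''x).
\]
Condition (a) is the induction hypothesis. Condition (b) holds for large $n$ because $M_n''\to0$. Condition (c) follows from \eqref{corr} with $\chi=\chi_{\zeta,n}$. The first of the two maps has a modulus of continuity independent of $n$. Therefore $\sN_n$ is bounded, a contradiction.
\end{proof}

From now on $\Sigma=\bT^m$, and $P(\theta)$ is the Dirac mass at $\theta$. Thus
\begin{equation}\label{dirac}
\|P(\theta)-P(\tilde\theta)\|_{X^*}\le|\theta-\tilde\theta|^\gamma.
\end{equation}

\subsection*{Proof of Theorem \ref{thm1}}
Take $\gamma=\beta/2$. The bound \eqref{main0} follows from \eqref{sup}. Let $\lambda\in\bC_+$, $f\in L_2$, and $u=\cR_\lambda f$. Proposition \ref{propmain} gives \eqref{main1} for $p=2$ and weights satisfying \eqref{wt}. For a general $w\in A_2$, the weights $w_n=(w\vee n^{-1})\wedge n$ satisfy $[w_n]_{A_2}\le N[w]_{A_2}$ and $w_n\le1+w$. Fatou's lemma and dominated convergence extend \eqref{main1} to $w$. By (F3), it holds for these pairs $(u,f)$ with every $p$ and every $w\in A_p$.

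In particular, \eqref{main1} holds for $u\in\cS$. By density it holds on $H_{p,w}^\alpha$, and by continuity in $\lambda$ it holds for $\Re\lambda\ge0$. For $\lambda\in\bC_+$, the range of $\lambda-\cL$ on $H^\alpha_{p,w}$ is closed and contains $L_2\cap L_{p,w}$, so it equals $L_{p,w}$. The method of continuity in $\lambda$ gives solvability for the remaining $\lambda\neq0$.\qed

\subsection*{Proof of Corollary \ref{cor1}}
For finitely many $\lambda_j\in\bC_+$ and $f_j$,
\[
\Big\|\Big(\sum_j|\lambda_j\cR_{\lambda_j}f_j|^2\Big)^{1/2}\Big\|_{L_{p,w}}\le N\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_{L_{p,w}}.
\]
For $p=2$ this follows from \eqref{main1} by summation, and (F3) gives the other $p$. Hence the family $\{\lambda\cR_\lambda:\lambda\in\bC_+\}$ is $R$-bounded on $L_{p,w}$. By Weis's theorem \cite{Weis}, a closed densely defined operator on a UMD space with this property has maximal $L_q$-regularity on $(0,\infty)$. The constant depends only on $q$, the $R$-bound, and the space. Since $L_{p,w}$ is isometric to $L_p$, the corollary follows after extending $f$ by zero.\qed

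\subsection*{Proof of Theorem \ref{thm2}}
By Proposition \ref{properg} there is a unique invariant measure $\mu$. In this proof $\|\cdot\|_p$ is the norm of $L_p(\bT^m)$, and $\partial_M^\alpha$ is the multiplier $-|2\pi M^Tk|^\alpha$ on $\bT^m$.

\smallskip
\noindent\emph{Step 1. Estimates on the torus.} For trigonometric polynomials $\psi$ and $\lambda>0$,
\begin{equation}\label{tor}
\big\|\|\fL\psi\|_X\big\|_p\le N\|\partial_M^\alpha\psi\|_p,\qquad\|\partial_M^\alpha\psi\|_p+\lambda\|\psi\|_p\le N\|\lambda\psi-\sL\psi\|_p.
\end{equation}
To see this, apply \eqref{sup} and \eqref{main1}, the latter for $\cL^\theta$, to $\varphi(x/r)\psi(\theta+Mx)$ with $w=1$. By \eqref{prod} and Minkowski's inequality, moving $\varphi(x/r)$ outside the operators produces errors of $L_p$-norm $O(r^{d/p}\vartheta(r))$. Raise to the power $p$, integrate in $\theta$, divide by $r^d$, and let $r\to\infty$. Note that the proof of the first inequality works for any $\Sigma$.

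For a trigonometric polynomial $g$, solve $\partial^\alpha_M\psi=g-\hat g(0)$ and define
\[
\cB g=\hat g(0)+\sL\psi.
\]
Apply the second inequality of \eqref{tor} to $\psi-\hat g(0)/\lambda$ and let $\lambda\to0$. Together with the first inequality, this gives
\[
N^{-1}\|g\|_p\le\|\cB g\|_p\le N\|g\|_p.
\]
For $A\equiv1$, the operator $\cB$ is clearly invertible. By the method of continuity along $tA+1-t$, it extends to an isomorphism of each $L_p(\bT^m)$, $1<p<\infty$, with bounds independent of $M$.

\smallskip
\noindent\emph{Step 2. H\"older continuity.} Let $T_h$ be translation by $h\in\bT^m$. With $g$ and $\psi$ as above,
\[
(T_h\cB-\cB T_h)g(\theta)=\langle P(\theta+h)-P(\theta),\fL\psi(\theta+h)\rangle.
\]
By \eqref{dirac} and \eqref{tor}, this commutator has norm at most $N|h|^\gamma$ on $L_p$. The same is then true of the commutators of $T_h$ with $\cB^{-1}$ and with the transpose $(\cB^*)^{-1}$. So all three operators are bounded for the norm
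\[
\|g\|_{\gamma,p}=\|g\|_p+\sup_{h\ne0}|h|^{-\gamma}\|T_hg-g\|_p.
\]
For $p>m/\gamma$ this Besov norm controls the norm of $C^{\gamma-m/p}$. Put $\rho=(\cB^*)^{-1}1$. Since $\gamma<\beta$ and $p<\infty$ are arbitrary, $\rho$ satisfies the asserted H\"older bounds.

Let $\phi$ be smooth, let $g=\cB^{-1}\phi$, and let $g_n$ be the Fej\'er means of $g$. The functions $\cB g_n$ converge to $\phi$ in $L_p$ and are bounded in $\|\cdot\|_{\gamma,p}$, so they converge uniformly. Hence $\mu(\phi)=\hat g(0)=\int\rho\phi\,d\theta$, that is, $\mu=\rho\,d\theta$. We have also found smooth $\psi_n$ such that
\begin{equation}\label{two}
\sL\psi_n\to\phi-\mu(\phi)\quad\text{uniformly}.
\end{equation}

\smallskip
\noindent\emph{Step 3. Positivity for fixed $M$ and $A$.} By \cite[Theorem 1.1]{CZ}, there is a Markov semigroup $e^{t\cL}$ whose kernel at $t=1$ is at least $cE(x-y)$ for some $c>0$, and which satisfies $e^{T\cL}u-u=\int_0^Te^{t\cL}\cL u\,dt$ for $u\in C_b^2$. By \eqref{two}, for smooth $\phi$,
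\[
\frac1T\int_0^Te^{t\cL}[\phi(M\cdot)]\,dt\to\mu(\phi)\quad\text{as }T\to\infty.
\]
If $\phi\ge0$, then $e^{\cL}[\phi(M\cdot)]\ge c\,\tilde\phi(M\cdot)$, where $\tilde\phi=\int E(z)\phi(\cdot+Mz)\,dz$. Applying $e^{t\cL}$ and averaging in $t$, we get $\mu(\phi)\ge c\mu(\tilde\phi)$. Since $M\bR^d$ is dense, it follows that
\[
\rho(\theta)\ge c\int_{\bR^d}E(z)\rho(\theta-Mz)\,dz>0.
\]

\smallskip
\noindent\emph{Step 4. The uniform lower bound.} We use induction on $m$, for all $\beta$ and $K$ at once. Suppose that there are $A_n$ and non-resonant $M_n$ whose densities satisfy $\min\rho_n\to0$. By \eqref{dil} we may assume that $|M_n|=1$. Pass to the subsequence of Lemma \ref{lemcpt}, and use the coordinates \eqref{coord} of the limit $M$. This changes $K$ by a fixed factor. By Step 2 we may assume that $\rho_n\to\rho_\infty$ uniformly. Then $\rho_\infty\,d\theta$ is invariant for the limit operator $\sL$.

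By Steps 2 and 3, each measure $\mu^{\theta''}$ has a positive density $\pi(\cdot,\theta'')$ on $\bT^{m'}$, with a uniform H\"older bound. By \eqref{dirac} and the first inequality of \eqref{tor}, the operators $\cB$ on the fibers over $\theta''$ and $\tilde\theta''$ differ in norm by at most $N|\theta''-\tilde\theta''|^\gamma$. Therefore
\begin{equation}\label{fibH}
\|\pi(\cdot,\theta'')-\pi(\cdot,\tilde\theta'')\|_{L_2(\bT^{m'})}\le N|\theta''-\tilde\theta''|^\gamma,
\end{equation}
and $\pi$ is continuous on $\bT^m$. Let $\bar\rho_n=\int\rho_n\,d\theta'$ for $n\le\infty$. By Lemma \ref{lemfib}, $\rho_\infty=\pi\bar\rho_\infty$. We will reach a contradiction by showing that $\bar\rho_\infty>0$. This is trivial if $m'=m$, which covers the case $m=1$.

If $m'<m$, set
\[
\tilde A_n(\theta'')=\int_{\bT^{m'}}A_n(\theta',\theta'')\pi(\theta',\theta'')\,d\theta'.
\]
By \eqref{fibH}, these coefficients satisfy Assumption \ref{ass} on $\bT^{m-m'}$ with exponent $\gamma$ and constants independent of $n$. The matrices $M_n''$ are non-resonant. Let $\tilde\cB_n$ and $\tilde\rho_n$ correspond to $(\tilde A_n,M_n'')$. By the induction hypothesis, $\tilde\rho_n\ge c>0$ for all $n$.

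Let $g$ be a trigonometric polynomial in $\theta''$, and solve $\partial^\alpha_{M_n''}\psi=g-\hat g(0)$. Since $\rho_n$ is invariant for $\sL_n$,
\[
\int_{\bT^{m-m'}}(\bar\rho_n-\tilde\rho_n)\tilde\cB_ng\,d\theta''=\int_{\bT^m}\pi\bar\rho_n\,\sL_n\psi\,d\theta=\int_{\bT^m}(\pi\bar\rho_n-\rho_n)\sL_n\psi\,d\theta.
\]
By \eqref{tor}, the last integral is at most $N\|\pi\bar\rho_n-\rho_n\|_2\|g\|_2$ in absolute value. Step 1 now gives
\[
\|\bar\rho_n-\tilde\rho_n\|_2\le N\|\pi\bar\rho_n-\rho_n\|_2\to0.
\]
Hence $\bar\rho_\infty\ge c$, and the theorem is proved.\qed

\subsection*{Proof of Corollary \ref{cor2}}
Let $\cL_\varepsilon$ and $\bar\cL_\varepsilon$ be the two operators. Theorem \ref{thm1} applies to both, with constants independent of $\varepsilon$. By density we may therefore assume that $f=\varphi_\kappa*f_0$ with $f_0\in L_{p,w}$. Let $\fL$ be built from $A(\sigma,y/\varepsilon)$, and put
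\[
G=E*\|\fL(\lambda-\bar\cL_\varepsilon)^{-1}f_0\|_X,\qquad V_i(x)=\fL\bar u_\varepsilon(x)(\sigma_i),
\]
with $\tau$, $\sigma_i$, $\zeta_i$ as in \eqref{part}. Then $\|G\|_{L_{p,w}}\le N\|f_0\|_{L_{p,w}}$. As in \eqref{split}, we have $V_i\prec N_\kappa G$ and
\[
\Big|(\cL_\varepsilon-\bar\cL_\varepsilon)\bar u_\varepsilon-\sum_i\big(\zeta_i(M\cdot/\varepsilon)-\mu(\zeta_i)\big)V_i\Big|\le N_\kappa\tau^\gamma G.
\]
By \eqref{two}, choose smooth $\psi_i$ with $|\zeta_i-\mu(\zeta_i)+\sL\psi_i|\le\tau^\gamma/I$, and set
\[
v_\varepsilon=\bar u_\varepsilon+\varepsilon^\alpha\sum_i\psi_i(M\cdot/\varepsilon)V_i.
\]
By \eqref{small} and \eqref{env2}, for fixed $\tau$ and $\varepsilon\to0$,
\[
|\lambda v_\varepsilon-\cL_\varepsilon v_\varepsilon-f|\le(N_\kappa\tau^\gamma+o(1))G,\qquad|v_\varepsilon-\bar u_\varepsilon|\le o(1)G.
\]
Applying \eqref{main1} to $u_\varepsilon-v_\varepsilon$, we obtain
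\[
\limsup_{\varepsilon\to0}\lambda\|u_\varepsilon-\bar u_\varepsilon\|_{L_{p,w}}\le N_\kappa\tau^\gamma\|f_0\|_{L_{p,w}}.
\]
It remains to let $\tau\to0$.\qed

\end{document}
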